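# Gelfand Numbers of Summation Operators on Trees and of Critical Volterra Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the entropy rate of a summation operator can be attained by linear measurements. In the critical case it cannot. The critical summation operator from $\ell_1$ into $\ell_q$ on the binary tree, $1<q\le2$, has entropy numbers of order $n^{-1/q'}$, but its Gelfand numbers are at least $c(\log n/n)^{1/q'}$. The same phenomenon occurs for the critical Volterra integral operator. Both facts follow from an additivity theorem for the dimension of subspaces that approximate in the uniform norm. In the polynomial range the answer is positive: for $q=2$ we determine the order of both sequences for a class of kernels containing all weighted summation kernels on trees and all totally nonnegative kernels.

## 1. Introduction

The starting point of this article is the work of Lifshits and Linde [LL1] on the operators
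$$
(V_{\alpha,\sigma}x)(t)=\alpha(t)\sum_{s\succeq t}\sigma(s)x(s),\qquad t\in T,
$$
acting from $\ell_1(T)$ into $\ell_q(T)$. Here $T$ is a tree and $\alpha,\sigma$ are positive weights. If $\sigma\equiv1$, we write $V_\alpha$. These operators were introduced in [L] as a model for a critical Volterra operator.

The degree of compactness of an operator $V$ may be measured by its dyadic entropy numbers $e_n(V)$, or by its Gelfand numbers
$$
c_n(V):=\inf\{\|V|_E\|:\operatorname{codim}E<n\}.
$$
Up to a factor $2$, these are the best errors in recovering $Vx$, $\|x\|\le1$, from $n-1$ bits and from $n-1$ exact linear measurements of $x$, respectively. They are linked by Carl's inequality [C],
$$
\max_{k\le n}k^\lambda e_k(V)\le C_\lambda\max_{k\le n}k^\lambda c_k(V),\qquad\lambda>0. \tag{1.1}
$$

For convex hulls in Hilbert space, the general upper estimates of the two sequences run in parallel; see [CKP], [CE], [CHR]. In the critical case both give $n^{-1/2}\log n$. Lifshits [L] removed the logarithm from the entropy estimate for two particular operators, and [LL2] did so for general trees and $1<q\le2$. Their approximation depends on the element being approximated, so it gives no information on Gelfand numbers. To our knowledge, it was not known whether the logarithm can be removed for those as well.

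**Theorem 1.1.** *Let $T$ be the binary tree, $1<q\le2$ and $\alpha(t)=(1+|t|)^{-1}$. Then for large $n$
$$
c_n\big(V_\alpha:\ell_1(T)\to\ell_q(T)\big)\ge c\Big(\frac{\log n}{n}\Big)^{1/q'}.
$$*

By [L] and [LL2] we have $e_n(V_\alpha)\le Cn^{-1/q'}$. Thus precision $\varepsilon$ is achieved with $C\varepsilon^{-q'}$ bits, but requires $c\,\varepsilon^{-q'}\log(1/\varepsilon)$ real linear measurements. In particular, the critical entropy estimate cannot be derived from (1.1).

For integral operators we state the result in terms of the Kolmogorov numbers
$$
d_n(U):=\inf_{\dim F<n}\ \sup_{\|h\|\le1}\operatorname{dist}(Uh,F).
$$
Recall that $c_n(V)=d_n(V^*)$.

**Theorem 1.2.** *Let $K\ge0$ be non-increasing on $(0,1]$ with $\|K\|_2=1$. Define $U_K:L_2[0,1]\to C[0,1]$ by $(U_Kh)(t)=\int_0^tK(t-s)h(s)\,ds$. Then for large $n$
$$
n\,d_n(U_K)^2+\frac1n\ \ge\ c\int_{2^{-n}}^{n^{-C}}K(t)^2\log\frac1t\,dt,
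$$
with absolute constants.*

The critical operator of [L] has the kernel $t^{-1/2}|\log t|^{-1}$ on a short interval, and its entropy numbers are $O(n^{-1/2})$. After rescaling the interval, Theorem 1.2 shows that its Kolmogorov numbers are at least $c(\log n/n)^{1/2}$.

The tool behind both results is Theorem 3.2: the dimensions needed at nested scales add up. Section 4 applies it to arbitrary trees and weights, and Section 5 to integral operators. In Section 6 we show that it is sharp for a mixed target norm. For the target $\ell_2$ a gap remains between $(\log n/n)^{1/2}$ and $n^{-1/2}\log n$, which we have not closed. Section 7 treats the polynomial range for kernels which need not have product form.

All spaces are real, $1/q+1/q'=1$, and $\log$ is the natural logarithm. The constants $c,C>0$ may change from line to line and never depend on $n$.

## 2. Trees and Test Functions

As in [LL1], $\mathbf 0$ is the root of $T$, $|t|$ is the generation of $t$, and $t\preceq s$ means that $t$ lies on the path $[\mathbf 0,s]$. The unit vectors are denoted by $\delta_s$. The dual operator acts as
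$$
(V_{\alpha,\sigma}^*h)(s)=\sigma(s)\sum_{t\preceq s}\alpha(t)h(t). \tag{2.1}
$$

We also use an auxiliary finite rooted tree $S$, with set of leaves $\partial S$. An inner node $v$ has a set $\mathrm{Ch}(v)$ of $N_v$ children. For $A\subseteq\mathrm{Ch}(v)$, let $\mathbf 1_A\in\ell_\infty(\partial S)$ be the indicator of the leaves $w$ such that $w\succeq u$ for some $u\in A$.

Suppose that each inner node carries an integer $k_v$ with $1\le k_v<N_v/2$. Put
$$
\rho_v:=k_v\log\frac{N_v}{2k_v},\qquad R:=\min_{w\in\partial S}\sum_{v\prec w}\rho_v.
$$
We call $(S,(k_v))$ *admissible* if
$$
\sum_{v\text{ inner}}e^{-\rho_v/2}\le\frac12. \tag{2.2}
$$
A subspace $F\subseteq\ell_\infty(\partial S)$ *resolves* $(S,(k_v))$ if $\operatorname{dist}(\mathbf 1_A,F)\le1/4$ for every inner node $v$ and every $A\subseteq\mathrm{Ch}(v)$ with $\#A=k_v$.

## 3. Additivity of Dimension

Let $F$ resolve $(S,(k_v))$. Let $\nu$ be the probability measure on $F$ with density proportional to $e^{-\|\theta\|_\infty}$. Integration in polar coordinates and the triangle inequality give
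$$
\int\|\theta\|_\infty\,d\nu(\theta)=\dim F,\qquad \nu(B+f)\ge e^{-\|f\|_\infty}\nu(B) \tag{3.1}
$$
for all Borel sets $B\subseteq F$ and all $f\in F$.

Extend each $\theta\in F$ from the leaves to all of $S$ by the recursion
$$
\theta(v):=\frac1{N_v}\sum_{u\in\mathrm{Ch}(v)}\theta(u).
$$
The extension is linear in $\theta$, and $|\theta(v)|\le\|\theta\|_\infty$. The *gain* at an inner node $v$ is
$$
g_v(\theta):=\max_{u\in\mathrm{Ch}(v)}\theta(u)-\theta(v)\ge0.
$$

**Proposition 3.1.** *For every inner node $v$ and every $a>0$,
$$
\nu\{g_v\le a\}\le\exp\Big(\frac{25a}{4}-\rho_v\Big).
$$*

**Proof.** Put $B=\{g_v\le a\}$ and $M(\theta)=\max_{u\in\mathrm{Ch}(v)}\theta(u)$. Call a child $u$ *good* for $\theta$ if $\theta(u)\ge M(\theta)-2a$. For $\theta\in B$, the numbers $M(\theta)-\theta(u)$ are nonnegative and their average is at most $a$. Hence at least $N_v/2$ children are good.

For $A\subseteq\mathrm{Ch}(v)$ with $\#A=k_v$, let $B_A$ be the set of those $\theta\in B$ for which all elements of $A$ are good. Since $\binom mk\ge(m/k)^k$, each $\theta\in B$ lies in at least $e^{\rho_v}$ of these sets. Therefore
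$$
\sum_A\nu(B_A)\ge e^{\rho_v}\nu(B). \tag{3.2}
$$

Choose $f_A\in F$ with $\|f_A-\mathbf 1_A\|_\infty\le1/4$. Its extension is at least $3/4$ on $A$ and at most $1/4$ on $\mathrm{Ch}(v)\setminus A$. For $\theta\in B_A$, the function $\theta+5af_A$ is thus

- at least $M(\theta)+7a/4$ on $A$;
- at most $M(\theta)+5a/4$ on $\mathrm{Ch}(v)\setminus A$.

So $A$ can be read off from $\theta+5af_A$, as the set of children carrying the $k_v$ largest values. Consequently the sets $B_A+5af_A$ are pairwise disjoint. Since $\|5af_A\|_\infty\le25a/4$, relations (3.1) and (3.2) yield
$$
1\ge\sum_A\nu(B_A+5af_A)\ge e^{-25a/4}e^{\rho_v}\nu(B).\qquad\square
$$

**Theorem 3.2.** *If $(S,(k_v))$ is admissible and $F$ resolves it, then $\dim F\ge R/50$.*

**Proof.** Apply Proposition 3.1 with $a=2\rho_v/25$. By (2.2), with $\nu$-probability at least $1/2$ we have $g_v(\theta)>2\rho_v/25$ at all inner nodes simultaneously.

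For such $\theta$, start at the root and always pass to a child with the largest value of $\theta$. If $w$ is the leaf reached, then
$$
2\|\theta\|_\infty\ge\theta(w)-\theta(\text{root})=\sum_{v\prec w}g_v(\theta)\ge\frac{2R}{25}.
$$
The first relation in (3.1) now gives $\dim F\ge R/50$. $\square$

**Remark.** For a tree with one inner node this is the familiar bound of order $k\log(N/k)$ behind the Garnaev–Gluskin theorem; compare [GG], [FPRU]. Packing translates of a set under a quasi-invariant measure is the standard proof of the dual Sudakov inequality [LT]. Collecting gains along a branch comes from the lower estimates for Gaussian suprema [T]. The new step is to use both on the unknown approximating subspace.

We shall use the theorem in the following form. Put
$$
J(n):=\{j\in\mathbb N:2^{10}\log_2n\le2^j\le n\},\qquad N_j:=2^{2^{j-2}}.
$$
A set $J=\{j_1<\dots<j_L\}\subseteq J(n)$ is *sparse* if its consecutive elements differ by at least $4$. Let $S_J$ be the tree of height $L$ in which every node of generation $i-1$ has $N_{j_i}$ children.

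**Corollary 3.3.** *Let $n\ge2$, $1\le p<\infty$, $r>0$ and $\Delta_j\ge0$. Suppose that for every nonempty sparse set $J\subseteq\{j\in J(n):\Delta_j\ge r\}$ there is a subspace $F\subseteq\ell_\infty(\partial S_J)$ with $\dim F<n$ and
$$
\operatorname{dist}(\mathbf 1_A,F)\le\frac18+\frac{r\,(\#A)^{1/p}}{\Delta_{j_i}} \tag{3.3}
$$
for every $i$ and every set $A$ of at most $n$ siblings in generation $i$. Then
$$
\sum_{j\in J(n)}2^j\Delta_j^p\le5000\,n\,(8r)^p.
$$*

**Proof.** We may assume $J(n)\ne\emptyset$, so that $n\ge2^{10}$. Put $x_j=(\Delta_j/(8r))^p$. The indices with $x_j<8$ contribute at most $16n$ to $\sum2^jx_j$. Split the other indices into four sparse sets according to their residue modulo $4$, and let $J$ be a nonempty one.

Attach the number $k_j=\min\{n,\lfloor x_j\rfloor\}\ge8$, where $j=j_i$, to the nodes of generation $i-1$. By (3.3), $F$ resolves this system.

Since $N_j\ge n^{256}\ge(2k_j)^2$, these nodes satisfy $\rho_v\ge\frac12k_j\log N_j$. Generation $i-1$ has at most $N_{j_i}$ nodes, so
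$$
\sum_ve^{-\rho_v/2}\le\sum_{j\in J}N_j^{1-k_j/4}\le\sum_{j\in J}N_j^{-1}\le\frac12.
$$
Theorem 3.2 applies and gives
$$
n>\frac{\log2}{400}\sum_{j\in J}2^jk_j\ge\frac1{600}\sum_{j\in J}2^jk_j.
$$
As $2^j>600$, no $k_j$ equals $n$. Hence $k_j\ge x_j/2$ and $\sum_{j\in J}2^jx_j\le1200n$. Adding the contributions completes the proof. $\square$

## 4. Lower Estimates for Weighted Summation Operators

We begin with arbitrary trees and weights. Proposition 5.1 of [LL1] obtains a lower bound from one family of disjoint order intervals. The next result allows nested families.

**Theorem 4.1.** *Let $1<q<\infty$, let $V_{\alpha,\sigma}:\ell_1(T)\to\ell_q(T)$ be bounded, and let $(S,(k_v))$ be admissible. Assign a point $t_w\in T$ to each leaf $w$, and a nonempty order interval $I_u\subseteq T$ to each node $u$ other than the root. Suppose that
$$
I_u\subseteq[\mathbf 0,t_w]\ \text{ if }w\succeq u,\qquad I_u\cap[\mathbf 0,t_w]=\emptyset\ \text{ otherwise}. \tag{4.1}
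$$
Put $\sigma_0=\min_w\sigma(t_w)$ and $\varepsilon_v=\sigma_0\min_{u\in\mathrm{Ch}(v)}\|\alpha\mathbf 1_{I_u}\|_q$. Then
$$
c_n(V_{\alpha,\sigma})\ge\frac14\min_{v\text{ inner}}\varepsilon_vk_v^{-1/q'}\qquad\text{for }n\le R/50.
$$*

**Proof.** Let $r>c_n(V_{\alpha,\sigma})$. There is a subspace $F_0\subseteq\ell_\infty(T)$ with $\dim F_0<n$ and $\operatorname{dist}(V_{\alpha,\sigma}^*h,F_0)\le r\|h\|_{q'}$ for all $h$. Let $F$ consist of the functions $w\mapsto f(t_w)/\sigma(t_w)$ with $f\in F_0$.

Choose $h_u$ supported on $I_u$ such that
$$
\sum_t\alpha(t)h_u(t)=1,\qquad\|h_u\|_{q'}=\|\alpha\mathbf 1_{I_u}\|_q^{-1}.
$$
For $A\subseteq\mathrm{Ch}(v)$ put $h=\sum_{u\in A}h_u$. By (4.1) the summands have disjoint supports. By (2.1) and (4.1) we have $(V_{\alpha,\sigma}^*h)(t_w)=\sigma(t_w)\mathbf 1_A(w)$. Hence
$$
\operatorname{dist}(\mathbf 1_A,F)\le r\,(\#A)^{1/q'}/\varepsilon_v. \tag{4.2}
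$$
If the assertion failed, we could choose $r$ so that $F$ resolves $(S,(k_v))$. Theorem 3.2 would then give $\dim F\ge n$, a contradiction. $\square$

**Theorem 4.2.** *Let $T$ be the binary tree, $1<q<\infty$, and let $V_\alpha:\ell_1(T)\to\ell_q(T)$ be bounded. Suppose $\alpha(t)\ge a_{|t|}\ge0$ and put $\Delta_j=\big(\sum_{2^j<m\le2^{j+1}}a_m^q\big)^{1/q}$. Then for $n\ge2$
$$
c_n(V_\alpha)\ge c\Big(\frac1n\sum_{j\in J(n)}2^j\Delta_j^{q'}\Big)^{1/q'}.
$$*

**Proof.** Given a sparse set $J$, we assign points $t_u\in T$ to the nodes of $S_J$, sending the root to $\mathbf 0$.

Let $v$ belong to generation $i-1$ and put $j=j_i$. The point $t_v$ already constructed satisfies $|t_v|\le2^{j-3}$. It therefore has at least $N_j$ descendants in generation $2^j$. Choose $N_j$ of them, and continue each along one path to generation $2^{j+1}$. The endpoints are the points $t_u$, $u\in\mathrm{Ch}(v)$. Put
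$$
I_u=\{t\preceq t_u:2^j<|t|\le2^{j+1}\}.
$$
Different nodes of generation $i$ lead to different points in generation $2^j$ of $T$, so (4.1) holds. Moreover, $\|\alpha\mathbf 1_{I_u}\|_q\ge\Delta_j$.

The derivation of (4.2) did not use admissibility. It gives (3.3) with $p=q'$ for every $r>c_n(V_\alpha)$, and Corollary 3.3 completes the proof. $\square$

**Proof of Theorem 1.1.** For $a_m=(1+m)^{-1}$ we have $\Delta_j\ge2^{-j/q'}/3$. Each term of the sum in Theorem 4.2 is thus at least $3^{-q'}$. For large $n$ there are at least $c\log n$ terms. $\square$

## 5. Volterra Integral Operators

**Proof of Theorem 1.2.** Put $\eta_j=2^{-2^j}$, so that $\eta_{j+1}=\eta_j^2$ and $N_j\eta_{j-1}=\eta_{j-2}$. Define
$$
\Delta_j^2=\int_{\eta_{j+1}}^{\eta_j}K(x)^2\,dx,
$$
and take $r>\max\{d_n(U_K),1/n\}$. We verify the assumption of Corollary 3.3 with $p=2$.

Let $J$ be sparse, with $\Delta_j\ge r$ on $J$. Assign the point $1/2$ to the root of $S_J$. If $v$ belongs to generation $i-1$ and $j=j_i$, assign to its children the points
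$$
t_v+m\eta_{j-1},\qquad0\le m<N_j.
$$
Since $J$ is sparse, the points of generation $i$ are distinct multiples of $\eta_{j-1}$ in $[1/2,1]$. Moreover, $0\le t_w-t_u\le\eta_{j+2}$ for $u$ in generation $i$ and every leaf $w\succeq u$.

For such $u$ define
$$
h_u(s)=\Delta_j^{-2}K(t_u-s)\,\mathbf 1_{\{\eta_{j+1}\le t_u-s\le\eta_j\}}.
$$
Within one generation these functions have disjoint supports, and each has norm $\Delta_j^{-1}$. Extend $K$ by zero to the negative axis. For a leaf $w$ and $y=t_w-t_u$ we have
$$
(U_Kh_u)(t_w)=\Delta_j^{-2}\int_{\eta_{j+1}}^{\eta_j}K(x)K(x+y)\,dx.
$$
Monotonicity gives $xK(x)^2\le1$. There are three cases.

1. If $w\succeq u$, then $0\le y\le\eta_{j+2}$ and
$$
0\le\int_{\eta_{j+1}}^{\eta_j}K(x)\big(K(x)-K(x+y)\big)\,dx\le yK(\eta_{j+1})^2\le\eta_{j+1}.
$$
2. If $w\not\succeq u$ and $y<0$, then $y\le-\eta_{j-1}+\eta_{j+2}\le-\eta_j$. Hence $(U_Kh_u)(t_w)=0$.
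3. If $w\not\succeq u$ and $y>0$, then $y\ge\eta_{j-1}$ and
$$
0\le\int_{\eta_{j+1}}^{\eta_j}K(x)K(x+y)\,dx\le K(\eta_{j-1})\,\eta_j^{1/2}\le\eta_{j-2}.
$$

Let $A$ be a set of at most $n$ siblings in generation $i$, and put $h=\sum_{u\in A}h_u$. Then $\|h\|_2=(\#A)^{1/2}/\Delta_j$. Since $\Delta_j\ge1/n$ and $\eta_{j-2}\le n^{-256}$, the three cases give
$$
\max_w|(U_Kh)(t_w)-\mathbf 1_A(w)|\le n\Delta_j^{-2}\eta_{j-2}\le\frac18.
$$
Restricting an approximating subspace of $C[0,1]$ to the points $t_w$, we obtain (3.3). Consequently
$$
\sum_{j\in J(n)}2^j\Delta_j^2\le Cnr^2.
$$
The intervals $[\eta_{j+1},\eta_j]$, $j\in J(n)$, cover $[2^{-n},n^{-2^{11}}]$, and $\log(1/t)\le2^{j+1}$ on the $j$-th one. This proves the theorem. $\square$

## 6. Upper Estimates in the Critical Case

We use the theorem of Carl and Pajor [CP]: every operator $u$ from $\ell_1^N$ into a Hilbert space satisfies
$$
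c_m(u)\le C\|u\|\Big(\frac{\log(1+N/m)}{m}\Big)^{1/2}. \tag{6.1}
$$

Split the binary tree into the blocks $T_{-1}=\{|t|\le1\}$ and $T_j=\{2^j<|t|\le2^{j+1}\}$, $j\ge0$. Let $Y$ be the space with norm $\sup_j\|y\mathbf 1_{T_j}\|_2$.

**Proposition 6.1.** *For $\alpha(t)=(1+|t|)^{-1}$ and large $n$,
$$
c_n(V_\alpha:\ell_1(T)\to Y)\approx\Big(\frac{\log n}{n}\Big)^{1/2},\qquad c_n(V_\alpha:\ell_1(T)\to\ell_2(T))\le C\,\frac{\log n}{\sqrt n}.
$$*

**Proof.** Each function $h$ used for Theorem 4.2 is supported in one block. Its norm as a functional on $Y$ equals its $\ell_2$-norm, so the lower estimate persists for $Y$.

The operator $V_j=\mathbf 1_{T_j}V_\alpha$ has norm at most $C2^{-j/2}$ and at most $2^{2^{j+1}+1}$ different columns. It therefore factors, with the same norm, through an $\ell_1$-space of that dimension.

Put $m=\lfloor n/(\log_2n+3)\rfloor$. By (6.1), each $V_j$ with $2^j\le n$ has norm at most $Cm^{-1/2}$ on a subspace of codimension less than $m$. These subspaces intersect in codimension less than $n$. The remaining blocks together have norm at most $Cn^{-1/2}$. Taking the maximum over the blocks gives the first upper estimate, and summing squares gives the second. $\square$

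In particular, the sum over scales in Theorem 3.2 cannot in general be replaced by a quantity of larger order.

## 7. General Kernels in the Polynomial Range

Now let $V:\ell_1(T)\to\ell_2$ be any bounded operator, where $T$ is countable. Its columns are $x_s=V\delta_s$. Let
$$
\tau_n:=\inf_{\#D\le n}\ \sup_{s\in T}\operatorname{dist}\big(x_s,\operatorname{span}\{x_t:t\in D\}\big).
$$
We say that $V$ has *linear oscillation* if there are a linear order on $T$ and a constant $\kappa\ge1$ with the following property. Whenever $g$ is a linear combination of $k$ columns, the function $s\mapsto\langle g,x_s\rangle$ changes sign at most $\kappa k$ times.

**Example 1.** Every matrix whose minors are all nonnegative has linear oscillation with $\kappa=1$. Indeed, its Gram matrix is totally nonnegative and hence variation diminishing [K]. This class is stable under multiplication by arbitrary positive weights on both sides.

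**Example 2.** Every $V_{\alpha,\sigma}$ on a finite tree has linear oscillation with $\kappa=4$ in the depth-first order. To see this, put $\psi(t)=\sum_{r\preceq t}\alpha(r)^2$. If $g$ is a combination of the columns at $s_1,\dots,s_k$, then $\langle g,x_s\rangle$ has the sign of a function $\sum_ib_i\psi(s_i\wedge s)$.

This function does not change when $s$ is replaced by its last ancestor in $\bigcup_i[\mathbf 0,s_i]$. That union consists of at most $2k$ unbranched segments, and on each of them the function is affine in $\psi$, hence monotone. A depth-first tour traverses each segment twice, so there are at most $4k$ sign changes. The same argument applies to the lexicographic order on an infinite tree.

**Theorem 7.1.** *If $V$ has linear oscillation, then
$$
e_n(V)\ge c\,\frac{\tau_n}{\sqrt n},\qquad c_{4n+1}(V)\le\frac{C_\kappa}{\sqrt n}\sum_{j\ge0}(j+1)^{3/2}\tau_{2^jn}.
$$
In particular, $\tau_n\approx n^{-a}(\log n)^b$ with $a>0$ implies
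$$
e_n(V)\approx c_n(V)\approx n^{-a-1/2}(\log n)^b.
$$*

**Proof.** The first estimate is the usual greedy volume bound (compare [LS]) and needs no hypothesis. Suppose $\tau_n>0$. Choose $n$ columns, each at distance at least $\tau_n/2$ from the span of its predecessors. Their absolutely convex hull has $n$-dimensional volume at least $\tau_n^n/n!$. Comparison with the volume of $2^{n-1}$ Euclidean balls gives the estimate.

For the second estimate we may assume that the series converges. Choose sets $D_j$ of at most $2^jn$ points whose columns approximate all columns within $2\tau_{2^jn}$. Let $P_j$ be the orthogonal projection onto the span of the columns indexed by $D_0\cup\dots\cup D_j$. Then
$$
V=P_0V+\sum_{j\ge0}(P_{j+1}-P_j)V.
$$

Fix $j$ and put $y_s=(P_{j+1}-P_j)x_s$, so that $\|y_s\|\le2\tau_{2^jn}$. For $y_s\ne0$ put $z_s=y_s/\|y_s\|$. Let $g$ be a standard Gaussian vector in the range of $P_{j+1}-P_j$. Since $\langle g,y_s\rangle=\langle g,x_s\rangle$, the function $s\mapsto\langle g,z_s\rangle$ changes sign at most $\kappa2^{j+2}n$ times.

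Two unit vectors at angle $\varphi$ give opposite signs with probability $\varphi/\pi$. As in Crofton's formula, it follows that the ordered family $(z_s)$ has polygonal length at most
$$
\Lambda:=\pi\kappa2^{j+2}n.
$$

Partition this family by dyadic intervals of accumulated length. For each $l\ge0$ we get at most $2^l\Lambda+1$ cells of diameter at most $2^{-l}$, and the partitions are nested. Choose a representative in each cell and telescope. This gives $z_s=\sum_{l\ge0}z_{s,l}$, where $\|z_{s,l}\|\le2^{1-l}$ and $s\mapsto z_{s,l}$ takes at most $2^l\Lambda+1$ values.

The operator $V_{j,l}$ with columns $\|y_s\|z_{s,l}$ therefore factors through $\ell_1^N$, where $N\le C\kappa2^{j+l}n$. The product of the norms of the two factors is at most $C2^{-l}\tau_{2^jn}$. By (6.1), on a subspace of codimension at most $n(j+1)^{-2}(l+1)^{-2}$ the norm of $V_{j,l}$ is at most
$$
C_\kappa\,n^{-1/2}(j+1)^{3/2}(l+1)^{3/2}\,2^{-l}\tau_{2^jn}.
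$$
Together with the kernel of $P_0V$, these subspaces intersect in codimension at most $4n$. Summing over $j$ and $l$ proves the second estimate.

Finally, let $\phi(n)=n^{-a-1/2}(\log n)^b$. We have shown that $c_n(V)\le C\phi(n)$ and $e_n(V)\ge c\,\phi(n)$. Inequality (1.1) with $\lambda>a+1/2$ gives $e_n(V)\le C\phi(n)$. It also gives
$$
n^\lambda\phi(n)\le C\max_{k\le n}k^\lambda c_k(V).
$$
For a sufficiently small fixed $\beta>0$, the terms with $k\le\beta n$ cannot account for this inequality. Hence $c_{\lfloor\beta n\rfloor}(V)\ge c\,\phi(n)$, which completes the proof. $\square$

## 8. Concluding Remarks and Open Problems

For summation operators into $\ell_2$, Theorem 7.1 shows that linear measurements attain the entropy rate in the polynomial range. Theorem 1.1 shows that they fail to do so at the critical rate. Two questions remain open.

(1) For the critical operator on the binary tree we have proved
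$$
c\,(\log n)^{1/2}\le\sqrt n\,c_n(V_\alpha:\ell_1(T)\to\ell_2(T))\le C\log n.
$$
The exact power of the logarithm is not determined. By Proposition 6.1, an improvement of the lower bound must use elements $h$ spread over many blocks.

(2) Theorem 7.1 relies on the Hilbert structure of the target space. It would be interesting to extend it to kernels of linear oscillation acting into $\ell_q$ with $q\ne2$.

## References

[C] B. Carl, *Entropy numbers, s-numbers, and eigenvalue problems.* J. Funct. Anal. 41 (1981), 290–306.

[CE] B. Carl and D. E. Edmunds, *Gelfand numbers and metric entropy of convex hulls in Hilbert spaces.* Studia Math. 159 (2003), 391–402.

[CHR] B. Carl, A. Hinrichs and P. Rudolph, *Entropy numbers of convex hulls in Banach spaces and applications.* arXiv:1211.1559.

[CKP] B. Carl, I. Kyrezi and A. Pajor, *Metric entropy of convex hulls in Banach spaces.* J. London Math. Soc. 60 (1999), 871–896.

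[CP] B. Carl and A. Pajor, *Gelfand numbers of operators with values in a Hilbert space.* Invent. Math. 94 (1988), 479–504.

[FPRU] S. Foucart, A. Pajor, H. Rauhut and T. Ullrich, *The Gelfand widths of $\ell_p$-balls for $0<p\le1$.* J. Complexity 26 (2010), 629–640.

[GG] A. Yu. Garnaev and E. D. Gluskin, *On widths of the Euclidean ball.* Soviet Math. Dokl. 30 (1984), 200–204.

[K] S. Karlin, *Total Positivity, Vol. I.* Stanford Univ. Press, 1968.

[L] M. A. Lifshits, *Bounds for entropy numbers of some critical operators.* arXiv:1002.1377.

[LL1] M. Lifshits and W. Linde, *Compactness properties of weighted summation operators on trees.* arXiv preprint, June 2010.

[LL2] M. Lifshits and W. Linde, *Compactness properties of weighted summation operators on trees – the critical case.* arXiv:1009.2339.

[LS] Y. Li and J. W. Siegel, *Entropy-based convergence rates of greedy algorithms.* Math. Models Methods Appl. Sci. 34 (2024).

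[LT] M. Ledoux and M. Talagrand, *Probability in Banach Spaces.* Springer, 1991.

[T] M. Talagrand, *Regularity of Gaussian processes.* Acta Math. 159 (1987), 99–149.
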